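\documentclass[11pt,oneside,a4paper]{article}

\usepackage[top=20mm, right=20mm, bottom=20mm, left=20mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Chat}{\widehat{\mathscr{C}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}

\title{On the Loewy Lengths of Centres of $3$-Blocks of $^2G_2(q)$:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G={^2G_2}(q)$ be a simple Ree group with Sylow $3$-subgroup $P$. Brough and Schwabrow proved that, in characteristic $3$, the centre of the principal block of $G$ has Loewy length $3$, while the centre of the group algebra of $N_G(P)$ has Loewy length $2$. We give a short proof which needs no character table and no computer calculation. The difference between the two centres is detected by a single coefficient, which is found by a parity argument.
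\end{abstract}

\section{Introduction}

Perfectly isometric blocks have isomorphic centres \cite[Theorem 1.5]{Broue90}, and so do derived equivalent blocks \cite{Rickard}. Brou\'e's conjecture predicts both relations between a block with abelian defect groups and its Brauer correspondent. Comparing centres is therefore a natural way to test what survives for non-abelian defect groups.

For the Suzuki groups in characteristic $2$, Cliff \cite{Cliff} showed that the centres of the principal block and of its Brauer correspondent differ over a valuation ring, but are isomorphic over its residue field. Brough and Schwabrow \cite{BS} found that for the small Ree groups in characteristic $3$ they differ already over the field. The same behaviour was found by computer for several unitary and sporadic groups \cite{BZ,Schwabrow}.

The proof in \cite{BS} is the only one known to us for the Ree groups. It constructs the character table of the Sylow normaliser $N$. It then uses this table and Ward's table for the Ree group $G$ \cite{Ward} to find the product of every pair of class sums in both groups. Some of these products are quoted from a thesis, and the case $q=27$ involves a computer calculation.

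In this paper we replace those calculations by three observations. First, outside the centre of the Sylow subgroup, the conjugacy classes of $N$ are unions of cosets of that centre (Lemma~\ref{lm:cosets}). This settles the case of $N$. Second, an orbit count transfers this information to $G$ and bounds the Loewy length by $3$ (Lemma~\ref{lm:transfer}). Third, if a product of two Sylow-central $3$-elements lies in $N$, then it has odd order (Lemma~\ref{lm:parity}). This shows that the bound is attained. The only character of $G$ that we evaluate is the Steinberg character, and we do so by counting fixed points.

Several ingredients come from earlier work. The first observation says that $N$ and the centre of its Sylow subgroup form a Camina pair \cite{Camina}; it can be read off from the tables in \cite{BS}, but we prove it directly. The orbit count is the one underlying the Brauer homomorphism. Versions of it occur in \cite[Lemma 3.2]{Cliff} and \cite[Proposition 2.5]{BS}, and it reflects the known isomorphism of stable centres (see \cite[Section 1]{Schwabrow}). K\"ulshammer and Sambale \cite{KS} likewise bound Loewy lengths of centres by using coset sums, and by working modulo an ideal which annihilates the radical. Finally, our element with non-zero square is one of those found in \cite{BS}. The main new step is the parity argument, which shows that this square is non-zero without computing it.

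\vspace{4mm}\noindent
Write $LL(A)$ for the Loewy length of an algebra $A$, that is, the least $n$ with $J(A)^n=0$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BS}}]\label{th:main}
Suppose that $G={^2G_2}(q)$ with $q=3^{2m+1}\geq 27$, that $P$ is a Sylow $3$-subgroup of $G$, and that $k$ is an algebraically closed field of characteristic $3$. If $e_0$ is the principal block idempotent of $kG$, then
\[
LL(Z(kGe_0))=3\qquad\text{and}\qquad LL(Z(kN_G(P)))=2.
\]
In particular, these two centres are not isomorphic.
\end{theorem}

By the invariance of centres recalled above, this has the following consequence.

\begin{corol}
The blocks $kGe_0$ and $kN_G(P)$ are neither perfectly isometric nor derived equivalent.
\end{corol}

\section{Preliminary}

We keep the notation of Theorem~\ref{th:main} throughout, and put $N=N_G(P)$.

\subsection{Class sums and blocks}

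For $g\in G$, let $\C(g)$ be its conjugacy class and $\Chat(g)\in kG$ its class sum. The coefficient of $g$ in $a\in kG$ is written $a_g$, and $\varepsilon(a)=\sum_g a_g$ is the augmentation of $a$. For $H\leq G$ set
\[
\Delta(H)=\{a\in Z(kH)\mid \varepsilon(a)=0\},
\]
an ideal of codimension $1$ in $Z(kH)$. Let $I$ be the span of the class sums of defect zero, that is, of those $\Chat(g)$ with $3\nmid |C_G(g)|$.

We use two textbook facts, valid for every finite group \cite[Chapters 3 and 4]{Navarro}.

\begin{itemize}
\item[(B1)] The algebra $Z(kGe_0)$ is local, and $e_0$ is the only block idempotent with non-zero augmentation. Hence $J(Z(kGe_0))=\Delta(G)e_0$.
\item[(B2)] A block whose idempotent lies in $I$ has defect zero. The blocks of defect zero correspond to the characters $\chi\in{\rm Irr}(G)$ of degree divisible by $|G|_3$. Such a character vanishes on all non-trivial $3$-elements, and its block idempotent $e_\chi$ is the reduction of $\frac{\chi(1)}{|G|}\sum_g\chi(g^{-1})g$. Moreover, $\Chat(g)$ acts on $e_\chi$ as the reduction of the scalar $|\C(g)|\chi(g)/\chi(1)$.
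\end{itemize}

The next lemma is also well known.

\begin{lemma}\label{lm:trace}
If $a\in Z(kG)$ is nilpotent, then $aI=0$.
\end{lemma}
\begin{proof}
Let $g,y\in G$. As $a$ is central and nilpotent, the linear map $c\mapsto agcy^{-1}$ on $kG$ is nilpotent. Computing its trace in the basis $G$ gives
\[
0=\sum_{x\in G}(agxy^{-1})_x=\sum_{x\in G}(a\,x^{-1}gx)_y=|C_G(g)|\,\bigl(a\Chat(g)\bigr)_y.
\]
Thus $a\Chat(g)=0$ whenever $3\nmid|C_G(g)|$.
\end{proof}

\subsection{The structure of the Sylow normaliser}

We need only the following standard description of $G$; see \cite{Ree} and \cite[Chapters 13 and 14]{Carter}. Put $s=3^{m+1}$.

\begin{itemize}
\item[(R1)] The group $G$ is simple of order $q^3(q^3+1)(q-1)$. We have $N=P\rtimes W$, where $W=\{h(w)\mid w\in\F_q^\times\}$ and $h$ is an isomorphism from $\F_q^\times$ to $W$.
\item[(R2)] The group $G$ acts $2$-transitively on a set $\Omega$ of $q^3+1$ points, and $N$ is the stabiliser of a point $\infty$. The subgroup $P$ acts regularly on $\Omega\setminus\{\infty\}$, and $W$ fixes a second point $o$.
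\item[(R3)] The elements of $P$ can be labelled $x(t,u,v)$, with $t,u,v\in\F_q$, so that
\begin{gather}
x(t_1,u_1,v_1)\,x(t_2,u_2,v_2)=x(t_1+t_2,\;u_1+u_2-t_1t_2^{s},\;v_1+v_2-t_2u_1+t_1t_2^{s+1}-t_1^2t_2^{s}),\label{eq:mult}\\
h(w)\,x(t,u,v)\,h(w)^{-1}=x(w^{2-s}t,\;w^{s-1}u,\;wv).\label{eq:action}
\end{gather}
\end{itemize}

By (R2), a non-trivial element of $P$ fixes $\infty$ and no other point. Therefore
\begin{equation}\label{eq:cent}
C_G(r)\leq N\qquad\text{for all } r\in P\setminus\{1\}.
\end{equation}

Let $V=\{x(0,0,v)\mid v\in\F_q\}$. By \eqref{eq:mult} and \eqref{eq:action}, this subgroup is central in $P$ and normal in $N$, and $V\setminus\{1\}$ is a single conjugacy class of $N$.

\begin{lemma}\label{lm:cosets}
Every $g\in N\setminus V$ is conjugate in $N$ to all elements of the coset $gV=Vg$.
\end{lemma}
\begin{proof}
If $g\in Ph(w)$ with $w\neq1$, then \eqref{eq:action} gives
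\[
x(0,0,v)^{-1}\,g\,x(0,0,v)=x(0,0,(w-1)v)\,g,
\]
and these elements fill $Vg$ as $v$ varies.

For elements of $P$, take $a=x(t,u,v)$ and $b=x(0,u',v')$. By \eqref{eq:mult} we have $ab=ba\,x(0,0,tu')$, so
\[
b^{-1}ab=a\,x(0,0,tu')\qquad\text{and}\qquad aba^{-1}=b\,x(0,0,tu').
\]
An element $g\in P\setminus V$ has either the form $a$ with $t\neq0$, or the form $b$ with $u'\neq0$. Varying $u'$ in the first case and $t$ in the second yields all of $gV$.
\end{proof}

\begin{corol}\label{co:square}
We have $\Delta(N)^2=0$.
\end{corol}
\begin{proof}
Let $\widehat V\in Z(kN)$ be the sum of the elements of $V$. The class $V\setminus\{1\}$ has sum $\widehat V-1$, and by Lemma~\ref{lm:cosets} every class of $N$ outside $V$ has its sum in $kN\widehat V$. Hence $Z(kN)\subseteq k1+kN\widehat V$. Since $\varepsilon(\widehat V)=q=0$ in $k$, it follows that $\Delta(N)\subseteq kN\widehat V$. Finally, $\widehat V^2=q\widehat V=0$.
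\end{proof}

\section{The principal $3$-block of $^2G_2(q)$}

This section establishes the first half of Theorem~\ref{th:main}.

\begin{theorem}\label{th:G}
The algebra $Z(kGe_0)$ has Loewy length $3$.
\end{theorem}

\subsection{Products of central elements}

\begin{lemma}\label{lm:transfer}
We have $\Delta(G)^2\subseteq I$.
\end{lemma}
\begin{proof}
Let $r\in P\setminus\{1\}$. By \eqref{eq:cent}, the orbits of $\langle r\rangle$ acting by conjugation on $G\setminus N$ all have length divisible by $3$. So if a function $\varphi\colon G\to k$ is invariant under conjugation by $r$, then
\begin{equation}\label{eq:orbit}
\sum_{x\in G}\varphi(x)=\sum_{x\in N}\varphi(x).
\end{equation}
Take $a,b\in\Delta(G)$, and put $a'=\sum_{x\in N}a_xx$ and $b'=\sum_{x\in N}b_xx$. These elements are central in $kN$, and they have augmentation zero by \eqref{eq:orbit}. Thus $a'b'=0$ by Corollary~\ref{co:square}.

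We must show that $(ab)_g=0$ whenever $3$ divides $|C_G(g)|$. Replacing $g$ by a conjugate, we may assume that $g$ commutes with some $r\in P\setminus\{1\}$. Then $g\in N$ by \eqref{eq:cent}, and \eqref{eq:orbit} applies to $\varphi(x)=a_xb_{x^{-1}g}$. It gives $(ab)_g=(a'b')_g=0$.
\end{proof}

Let $\St(g)$ be the number of fixed points of $g$ on $\Omega$, minus one. As the action is $2$-transitive, $\St$ is an irreducible character of degree $q^3=|G|_3$, the Steinberg character. Since $(q^3+1)(q-1)\equiv-1 \pmod 3$, its block idempotent is
\begin{equation}\label{eq:St}
e_{\St}=-\sum_{g\in G}\St(g^{-1})\,g.
\end{equation}
It is classical that this is the only non-principal block. We include a proof so as not to depend on the character table.

\begin{lemma}\label{lm:blocks}
We have $e_0=1-e_{\St}$.
\end{lemma}
\begin{proof}
Let $f\neq e_0$ be a block idempotent. Then $f\in\Delta(G)$ by (B1), so $f=f^2\in I$ by Lemma~\ref{lm:transfer}. By (B2), $f=e_\chi$ for an irreducible character $\chi$ which has degree divisible by $q^3$ and vanishes on $P\setminus\{1\}$. Hence $\chi|_P$ contains the trivial character, and so $\chi|_N$ contains a linear character $\lambda$ of the abelian group $N/P$.

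Now $\chi$ is a constituent of ${\rm Ind}_N^G\lambda$, which has degree $q^3+1$. So ${\rm Ind}_N^G\lambda-\chi$ is a linear character, and it equals $1_G$ because $G$ is perfect. Frobenius reciprocity gives $\lambda=1_N$, and thus $\chi=\St$.
\end{proof}

Put $X=x(0,0,1)\in V$. By \eqref{eq:action} and \eqref{eq:cent}, the element $X$ is conjugate to its inverse and $C_G(X)=P$. The following lemma is the key to the lower bound.

\begin{lemma}\label{lm:parity}
If $x,y\in\C(X)\cup\{1\}$ and $xy\in N$, then $xy$ has odd order.
\end{lemma}
\begin{proof}
If one of $x,y$ lies in $N$, then both do. Being $3$-elements, they then lie in $P$, and so does $xy$. We may therefore assume that $x$ and $y^{-1}$ lie in $\C(X)\setminus N$.

Fix $n\in G\setminus N$. By (R2) we have $G\setminus N=PnN$. An element of $\C(X)\setminus N$ thus has the form $g^{-1}Xg$ with $g\in PnN$, and as $P$ centralises $X$, it is $N$-conjugate to $n^{-1}Xn$. Hence $x=c^{-1}y^{-1}c$ for some $c\in N$, that is,
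\[
c\cdot xy=y^{-1}cy.
\]
So the elements $c$ and $c\cdot xy$ of $N$ have the same order.

Since $q\equiv3\pmod 4$, the cyclic group $N/P$ has twice odd order. The elements of odd order in $N$ therefore form a subgroup $N_0$ of index $2$. Now $c$ and $c\cdot xy$ lie both inside or both outside $N_0$, and in either case $xy\in N_0$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:G}}

Let $J=J(Z(kGe_0))=\Delta(G)e_0\subseteq\Delta(G)$. By Lemmas~\ref{lm:transfer} and~\ref{lm:trace},
\[
J^3\subseteq JI=0.
\]

It remains to show that $J^2\neq0$. Put $z=1+\Chat(X)$. As $|\C(X)|=(q^3+1)(q-1)\equiv-1\pmod3$, we have $z\in\Delta(G)$, so $ze_0\in J$. The element $X$ fixes exactly one point of $\Omega$, so $\St(X)=0$, and (B2) gives $ze_{\St}=e_{\St}$. By Lemma~\ref{lm:blocks},
\[
(ze_0)^2=z^2(1-e_{\St})=z^2-e_{\St}.
\]
We find the coefficient in this element of $g=h(w)$, where $w$ generates $\F_q^\times$.

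The element $g$ lies in $N$ and has even order $q-1$. Hence $(z^2)_g=0$ by Lemma~\ref{lm:parity}.

Since $m\geq1$, we have $0<s-2<s-1<q-1$. So none of $w^{2-s}$, $w^{s-1}$ and $w$ equals $1$, and $C_P(g)=1$ by \eqref{eq:action}. For $r\in P$, the element $g$ maps the point $r\cdot o$ to $grg^{-1}\cdot o$. As $P$ is regular on $\Omega\setminus\{\infty\}$, the only fixed points of $g$ are $\infty$ and $o$. Thus $\St(g^{-1})=1$, and $(e_{\St})_g=-1$ by \eqref{eq:St}.

Therefore $g$ has coefficient $1$ in $(ze_0)^2$, and $J^2\neq0$. \qed

\section{The $3$-block of $N_G(P)$}

The second half of Theorem~\ref{th:main} follows directly from Section 2.

\begin{theorem}\label{th:N}
The algebra $Z(kN)$ is local, so that $kN$ is a block, and it has Loewy length $2$.
\end{theorem}
\begin{proof}
The ideal $\Delta(N)$ has codimension $1$ in $Z(kN)$, and its square is zero by Corollary~\ref{co:square}. Hence $Z(kN)$ is local with radical $\Delta(N)$. This radical is non-zero, as it contains $\widehat V$.
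\end{proof}

Isomorphic algebras have the same Loewy length, so Theorems~\ref{th:G} and~\ref{th:N} together prove Theorem~\ref{th:main}.

\end{document}
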